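\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\term}[1]{\textbf{\textit{#1}}}
\newcommand{\yp}{y_{\rm p}}
\newcommand{\yv}{y_{\rm v}}
\newcommand{\yda}{y_{\rm da}}
\newcommand{\ydd}{y_{\rm dd}}
\newcommand{\yfp}{y_{\rm fp}}
\newcommand{\LD}{\mathbf{LD}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\title{Total positivity of the multivariate Laguerre polynomials:\\[2mm]
A proof by operations on adjacent columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deb, Dyachenko, P\'etr\'eolle and Sokal proved that the triangular array
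counting Laguerre digraphs by peaks, valleys, double ascents, double descents,
loops and cycles is totally positive, and that its row-generating polynomials
are coefficientwise Hankel-totally positive, under certain inequalities
on the weights. We give a short self-contained proof of this theorem,
with the same hypotheses and over an arbitrary partially ordered commutative
ring. Removing the smallest vertex shows that the polynomials are generated
by a second-order differential operator. Apart from an additive constant,
this operator acts on a Wronskian matrix by three passes, each of which
replaces alternate columns by nonnegative combinations of themselves and their
neighbours. The same three passes prove those authors' main technical result,
on quadridiagonal matrices, in a few lines.
\end{abstract}

\noindent
{\bf Mathematics Subject Classification (MSC 2020) codes:}
05A15 (Primary); 05A20, 15B48, 33C45 (Secondary).

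\section{Introduction and statement of main results}

In 1984, Foata and Strehl \cite{FS} interpreted the Laguerre polynomials
as generating polynomials for digraphs made up of disjoint paths and cycles.
Corteel and Sokal later conjectured that the monic unsigned Laguerre
polynomials are coefficientwise Hankel-totally positive
(see \cite[Section~1]{DDPS}). This was proved by Zhu \cite{Zhu21,Zhu22}
and by Deb, Dyachenko, P\'etr\'eolle and Sokal \cite{DDPS}.
The latter authors obtained it from a much stronger theorem,
in which each vertex of the digraph carries one of five weights.

The proof in \cite{DDPS} has three stages.
A quadridiagonal production matrix is first computed from two generating
functions of Zeng \cite{Zeng}, using the theory of exponential Riordan arrays.
This matrix is then shown to be totally positive by a delicate induction
on its rows, which rests on a comparison theorem for tridiagonal matrices
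and a chain of auxiliary lemmas. The general theory of production matrices
finishes the argument. We know of no other proof of the full theorem.
Zhu's recent probabilistic criterion \cite{Zhu26} gives a new approach to the
Laguerre polynomials, but it takes sequences of real numbers as input,
so that the vertex weights would have to be fixed real numbers.

Here we prove the full theorem using only the elementary properties of
determinants. The idea is to keep the intermediate results of a computation
in the matrix, interleaved with the original columns.
Every column that has to be added is then adjacent to the column
that receives it, and such additions preserve total positivity.

\subsection{Laguerre digraphs and their generating polynomials}

A \term{Laguerre digraph} is a digraph, with loops allowed, in which all
in-degrees and out-degrees are at most~1. Its components are directed paths
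(possibly single vertices) and directed cycles (possibly loops).
Let $\LD_{n,k}$ be the set of Laguerre digraphs on $\{1,\ldots,n\}$
having $k$ paths. Write $\pi(i)$ and $\sigma(i)$ for the predecessor and
successor of a vertex~$i$, with the value 0 if there is none.
The \term{type} of $i$ is
\begin{itemize}
\item {\em peak}\/ (p) if $\pi(i) < i > \sigma(i)$,
      and {\em valley}\/ (v) if $\pi(i) > i < \sigma(i)$;
\item {\em double ascent}\/ (da) if $\pi(i) < i < \sigma(i)$,
      and {\em double descent}\/ (dd) if $\pi(i) > i > \sigma(i)$;
\item {\em fixed point}\/ (fp) if $\pi(i) = i = \sigma(i)$.
\end{itemize}
Let ${\rm p}(G),\ldots,{\rm fp}(G)$ count the vertices of each type,
and let ${\rm cyc}(G)$ count the cycles. The largest vertex of a path is a peak,
so ${\rm p}(G) \ge k$ for $G \in \LD_{n,k}$. We may therefore define
\begin{equation}\label{def.ell}
  \ell_{n,k} \;=\; \sum_{G \in \LD_{n,k}}
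  \yp^{{\rm p}(G)-k}\, \yv^{{\rm v}(G)}\, \yda^{{\rm da}(G)}\,
  \ydd^{{\rm dd}(G)}\, \yfp^{{\rm fp}(G)}\, \lambda^{{\rm cyc}(G)} \;.
\end{equation}
The \term{coefficient matrix} $\sfL = (\ell_{n,k})_{n,k \ge 0}$ is the one
denoted by $\widehat{\sfL}^{(-1+\lambda)\flat}$ in \cite{DDPS}.
Its row-generating polynomials and their reversals are
\begin{equation}
  \cL_n(x) \;=\; \sum_{k=0}^n \ell_{n,k}\, x^k \;, \qquad
  \overline{\cL}_n(x) \;=\; x^n \cL_n(1/x) \;.
\end{equation}

\subsection{Total positivity and Wronskian matrices}

A \term{partially ordered commutative ring} is a commutative ring $R$
with a set of {\em nonnegative}\/ elements that contains 0 and 1,
is closed under sums and products, and contains no nonzero element together
with its negative. We write $r \ge s$ when $r-s$ is nonnegative.
The ring $R[x]$ is always ordered coefficientwise.
A finite or infinite matrix is \term{totally positive} (TP) if every minor is
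nonnegative. A sequence $(a_n)_{n \ge 0}$ is \term{Hankel-totally positive}
if the matrix $(a_{i+j})_{i,j \ge 0}$ is TP.

For $h \in R[x]$, let $h^{[k]} \in R[x]$ be the coefficient of $t^k$ in $h(x+t)$.
Thus $h^{[0]} = h$, and $h^{[k]} = h^{(k)}/k!$ when $R$ contains the rationals.
Operations on polynomials are applied to column vectors entry by entry.
The \term{Wronskian matrix} of a column vector $h$ of polynomials is
\begin{equation}
  W(h) \;=\; \bigl[\, h^{[0]},\, h^{[1]},\, h^{[2]},\, \ldots \,\bigr] \;,
\end{equation}
where square brackets list columns, or blocks of columns, from left to right.
If $B_x$ is the matrix with entries $(B_x)_{jk} = \binom{j}{k} x^{j-k}$,
the binomial theorem gives
\begin{equation}\label{eq.LB}
  (\sfL B_x)_{n,k} \;=\; \cL_n^{[k]}(x) \;.
\end{equation}

\subsection{Statement of main results}

The theorem to be proved is \cite[Theorem~1.4]{DDPS}:

\begin{theorem}[Total positivity of the multivariate Laguerre polynomials]
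\label{thm.main}
Let $R$ be a partially ordered commutative ring. Suppose that
$\lambda,\yp,\yv,\yda,\ydd,\yfp \in R$ satisfy
\[
  \lambda \ge 0, \qquad \yp \ge 0, \qquad \yv \ge 0, \qquad
  \yda + \ydd \ge \yp + \yv \;,
\]
and that either $\lambda\yfp \ge \lambda\yp$ or $\lambda\yfp \ge \lambda\yv$.
Then:
\begin{itemize}
\item[(a)] $\sfL$ is totally positive in $R$.
\item[(b)] $\sfL B_x$ is totally positive in $R[x]$.
\item[(c)] $(\cL_n(x))_{n \ge 0}$ is Hankel-totally positive in $R[x]$.
\item[(d)] $(\overline{\cL}_n(x))_{n \ge 0}$ is Hankel-totally positive in $R[x]$.
\end{itemize}
The same holds if every peak is given its weight $\yp$, that is,
if $\ell_{n,k}$ is replaced throughout by $\yp^k\, \ell_{n,k}$.
\end{theorem}

When all five vertex weights equal 1, $\cL_n(x)$ is the monic unsigned Laguerre
polynomial $n!\, L_n^{(\lambda-1)}(-x)$ \cite{FS}.
Taking $R = \mathbb{Z}[\lambda]$ with the coefficientwise order
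then gives the conjecture of Corteel and Sokal.

We deduce Theorem~\ref{thm.main} from two propositions.

\begin{proposition}[Differential recurrence]\label{prop.rec}
We have $\cL_0 = 1$ and $\cL_{n+1} = \cD \cL_n$, where
\begin{equation}\label{def.D}
  \cD h \;=\; x\,\bigl( h + (\yda+\ydd)\, h' + \yp\yv\, h'' \bigr)
          \:+\: \lambda\,\bigl( \yfp\, h + \yp\yv\, h' \bigr) \;.
\end{equation}
\end{proposition}

\begin{proposition}[Interleaving]\label{prop.key}
Let $a,b,w,\mu$ be nonnegative elements of $R$, and define
\begin{equation}\label{def.E}
  \cE h \;=\; x\,\bigl( h + (a+b+w)\, h' + ab\, h'' \bigr)
          \:+\: \mu\,( h + b\, h' ) \;.
\end{equation}
Let $h$ be a column vector over $R[x]$, and let $M$ be a matrix over $R[x]$
with the same number of rows and finitely many columns (possibly none).
If $[M,\, W(h)]$ is TP, then so is $[M,\, h,\, W(\cE h)]$.
\end{proposition}

{\bf Remarks.}
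1. Proposition~\ref{prop.rec} is equivalent to \cite[Proposition~1.5(a)]{DDPS};
see also Ding and Zeng \cite[Theorem~2.3]{DZ}.
Our proof is an insertion argument of the kind introduced by
Fran\c{c}on and Viennot \cite{FV}. An earlier bijective derivation of the
production matrices, by P\'etr\'eolle, is mentioned in \cite{DDPS}.

2. Several other ideas come from \cite{DDPS}, although none of its results
is assumed. The operator $\cE$ corresponds to the quadridiagonal matrix studied
there. The Wronskian reading of $\sfL B_x$, and the device of splitting off
a constant, also appear there. The two inductions of Section~\ref{sec.main}
are direct versions of the standard production-matrix arguments
\cite[pp.~132--134]{Karlin} \cite[Section~9.2]{PSZ} \cite[Section~2.3]{DDPS}.
Operations on adjacent rows and columns are a classical tool
\cite{Whitney,Pinkus}. What we add is the interleaving argument of
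Section~\ref{sec.key}, which replaces both the tridiagonal comparison theorem
and the induction of \cite[Section~6.2]{DDPS}. \hfill$\blacksquare$

\subsection{Plan of this paper}

Section~\ref{sec.prelim} lists the operations that we perform on matrices.
Propositions~\ref{prop.rec} and \ref{prop.key} are proved in
Sections~\ref{sec.rec} and \ref{sec.key},
and Theorem~\ref{thm.main} in Section~\ref{sec.main}.
Section~\ref{sec.quad}, which is not needed for Theorem~\ref{thm.main},
applies the same method to general quadridiagonal matrices.

\section{Preliminaries}\label{sec.prelim}

\begin{lemma}[Elementary operations]\label{lemma.ops}
Over a partially ordered commutative ring, each of the following operations
takes a TP matrix to a TP matrix:
\begin{itemize}
\item[(a)] Deleting columns, or inserting zero columns.
\item[(b)] Replacing a column by a linear combination, with nonnegative
coefficients, of itself and its immediate neighbours.
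This may be done simultaneously for any set of columns, no two of which are
adjacent. The same holds for rows.
\item[(c)] Placing the row $(1,0,0,\ldots)$ on top of the matrix.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is clear. For (b), consider a minor that uses the new column.
By linearity it is a nonnegative combination of at most three determinants,
in which that column is replaced by the old column or by one of its neighbours.
Each of these either has two equal columns or is a minor of the old matrix,
because passing to a neighbour does not disturb the order of the columns.
Replacements in nonadjacent positions do not affect one another,
and a minor involves only finitely many of them,
so they can be made one at a time. For rows, transpose.

For (c), a minor using the new row is zero if it omits the first column.
Otherwise it equals 1 or a minor of the old matrix.
\end{proof}

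\section{The differential recurrence:
Proof of Proposition~\ref{prop.rec}}\label{sec.rec}

Each Laguerre digraph on $\{1,\ldots,n+1\}$ is obtained in exactly one way
by adjoining the vertex 1 to a Laguerre digraph $G$ on $\{2,\ldots,n+1\}$.
For a vertex of $G$, the only possible change is that a predecessor or
successor 0 becomes 1. Both 0 and 1 are smaller than that vertex,
so {\em its type does not change}.

Suppose that $G$ has $k$ paths. The table lists the ways of adjoining 1,
with the factor by which the summand of \eqref{def.ell} is multiplied.
\begin{center}
\begin{tabular}{l|c|c|c|c}
Position of the vertex 1 & Type & Ways & Paths & Factor \\ \hline
isolated & p & $1$ & $k+1$ & $1$ \\
on a loop & fp & $1$ & $k$ & $\lambda\yfp$ \\
at the start of a path of $G$ & da & $k$ & $k$ & $\yda$ \\
at the end of a path of $G$ & dd & $k$ & $k$ & $\ydd$ \\
joining one path to another & v & $k(k-1)$ & $k-1$ & $\yp\yv$ \\
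closing a path into a cycle & v & $k$ & $k-1$ & $\lambda\yp\yv$
\end{tabular}
\end{center}
(The exponent of $\yp$ is the number of peaks minus the number of paths.
It increases by one in the last two lines and is otherwise unchanged.)
Hence $\cL_{n+1}$ is obtained from $\cL_n$ by replacing each $x^k$ with
\[
  x^{k+1} \:+\: \bigl(\lambda\yfp + k(\yda+\ydd)\bigr)\, x^k
  \:+\: k(k-1+\lambda)\,\yp\yv\, x^{k-1} \;,
\]
and this is $\cD x^k$. The empty digraph gives $\cL_0 = 1$. \qed

\section{Interleaving the columns:
Proof of Proposition~\ref{prop.key}}\label{sec.key}

We compute $q = \cE h$ in three steps:
\[
  g \;=\; h + b\,h' \;, \qquad
  u \;=\; g + w\,h' + a\,g' \;, \qquad
  q \;=\; x\,u + \mu\,g \;.
\]
Abbreviate $h^{[k]}$ to $h_k$, and likewise for $g,u,q$.
For any polynomial $f$, differentiating $f(x+t)$ in $t$ gives
$(f')^{[k]} = (k+1) f^{[k+1]}$, and multiplying it by $x+t$ gives
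$(xf)^{[k]} = f^{[k-1]} + x f^{[k]}$, where $f^{[-1]} = 0$.
Therefore, for all $k \ge 0$,
\begin{subequations}\label{eq.passes}
\begin{align}
  g_k &\;=\; h_k \,+\, (k+1)b\; h_{k+1} \;, \\
  u_k &\;=\; g_k \,+\, (k+1)w\; h_{k+1} \,+\, (k+1)a\; g_{k+1} \;, \\
  q_k &\;=\; u_{k-1} \,+\, \mu\, g_k \,+\, x\, u_k \;.
\end{align}
\end{subequations}
All the coefficients are nonnegative in $R[x]$. Now consider the four matrices
\begin{equation}\label{eq.array}
\begin{array}{cccccccccc}
{}[\, M, & h_0, & 0, & h_1, & 0, & h_2, & 0, & h_3, & \ldots & ] \\[1mm]
{}[\, M, & h_0, & \boxed{g_0}, & h_1, & \boxed{g_1}, & h_2, & \boxed{g_2},
   & h_3, & \ldots & ] \\[2mm]
{}[\, M, & h_0, & g_0, & \boxed{u_0}, & g_1, & \boxed{u_1}, & g_2,
   & \boxed{u_2}, & \ldots & ] \\[2mm]
{}[\, M, & h_0, & \boxed{q_0}, & u_0, & \boxed{q_1}, & u_1, & \boxed{q_2},
   & u_2, & \ldots & ]
\end{array}
\end{equation}
The first is $[M, W(h)]$ with zero columns inserted, so it is TP.
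By \eqref{eq.passes}, each boxed column is a nonnegative combination of the
column it replaces and the two neighbours of that column.
So all four matrices are TP, by Lemma~\ref{lemma.ops}(b).
Deleting the columns $u_k$ from the last one leaves $[M,\, h,\, W(\cE h)]$. \qed

\section{Total positivity and Hankel-total positivity:
Proof of Theorem~\ref{thm.main}}\label{sec.main}

Choose $(a,b) = (\yp,\yv)$ or $(\yv,\yp)$ so that $\lambda\yfp \ge \lambda a$,
and set
\[
  w \;=\; \yda + \ydd - a - b \;, \qquad
  \mu \;=\; \lambda a \;, \qquad
  c \;=\; \lambda\yfp - \lambda a \;.
\]
By hypothesis $a,b,w,\mu,c$ are nonnegative.
Comparing \eqref{def.D} with \eqref{def.E}, we see that
\begin{equation}\label{eq.split}
  \cD \;=\; \cE + c \;.
\end{equation}
Let $F_N$ be the column vector $(\cL_0,\ldots,\cL_N)^{\rm T}$.

\begin{proof}[Proof of (a) and (b)]
By \eqref{eq.LB}, $W(F_N)$ consists of rows $0,\ldots,N$ of $\sfL B_x$.
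We show by induction that it is TP, starting from $W(F_0) = (1,0,0,\ldots)$.
If $W(F_N)$ is TP, then so is $W(\cE F_N)$, by Proposition~\ref{prop.key}.
By Lemma~\ref{lemma.ops}(c), so is the Wronskian matrix of
\[
  (\cL_0,\, \cE\cL_0,\, \cE\cL_1,\, \ldots,\, \cE\cL_N)^{\rm T} \;.
\]
For $n = 0,1,\ldots,N$ in turn, add $c$ times row $n$ to row $n+1$.
This preserves total positivity, and since $\cL_{n+1} = c\,\cL_n + \cE\cL_n$
it produces $W(F_{N+1})$. This proves (b). Setting $x=0$ gives (a).
\end{proof}

\begin{proof}[Proof of (c)]
We show by induction on $N$ that, for all $M$ and $h$
as in Proposition~\ref{prop.key},
\begin{equation}\label{eq.claim}
  [M,\, W(h)] \text{ is TP} \quad\Longrightarrow\quad
  [M,\, h,\, \cD h,\, \ldots,\, \cD^N h] \text{ is TP} \;.
\end{equation}
For $N=0$ we just delete columns. Assume \eqref{eq.claim} for $N$,
and let $[M, W(h)]$ be TP. Then $[M, h, W(\cE h)]$ is TP by
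Proposition~\ref{prop.key}. Applying \eqref{eq.claim} with $[M,h]$
in place of $M$ and $\cE h$ in place of $h$, we find that
\[
  [M,\, h,\, \cE h,\, \cD\cE h,\, \ldots,\, \cD^N \cE h]
\]
is TP. Starting at the column $h$ and moving to the right,
add $c$ times each column to the next.
Since $\cD^{j+1} h = c\,\cD^j h + \cD^j \cE h$, the result is
$[M, h, \cD h, \ldots, \cD^{N+1} h]$. This completes the induction.

Now take $M$ empty and $h = F_N$, so that the hypothesis of \eqref{eq.claim}
holds by (b). By Proposition~\ref{prop.rec}, the matrix in the conclusion is
$(\cL_{i+j})_{0 \le i,j \le N}$. Since $N$ is arbitrary, (c) follows.
\end{proof}

\begin{proof}[Proof of (d)]
Let $m(x)$ be the minor of $(\cL_{i+j})$ on rows $I$ and columns $J$.
The corresponding minor of $(\overline{\cL}_{i+j})$ is $x^s\, m(1/x)$,
where $s = \sum_{i \in I} i + \sum_{j \in J} j$.
It has the same coefficients as $m(x)$, in reverse order.
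\end{proof}

Finally, replacing $\ell_{n,k}$ by $\yp^k\,\ell_{n,k}$ turns
$\cL_n^{[k]}(x)$ into $\yp^k\, \cL_n^{[k]}(\yp x)$.
Total positivity in $R[x]$ is preserved by the substitution $x \to \yp x$
and by multiplying columns by nonnegative elements.
So (b) and (c) remain true, and (a) and (d) follow from them as before.
This completes the proof of Theorem~\ref{thm.main}.

\section{The general quadridiagonal matrix}\label{sec.quad}

The main technical result of \cite{DDPS}, Theorem~6.1 there, is the case of the
following statement in which the entries of the five matrices are independent
indeterminates. Rows and columns are indexed by $0,1,2,\ldots$\,.

\begin{theorem}[Total positivity of the quadridiagonal matrix]\label{thm.quad}
Let $L_1, L_2$ be lower-bidiagonal, $U$ upper-bidiagonal and $D_1, D_2$ diagonal
matrices, all with nonnegative entries in a partially ordered commutative ring.
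Then $P = L_1 U L_2 + L_1 D_1 + D_2 L_2$ is totally positive.
\end{theorem}

\begin{proof}
Put $T = L_1 U + D_2$, so that $P = T L_2 + L_1 D_1$.
Let $e_k, l_k, t_k, p_k$ be the $k$th columns of the identity matrix,
$L_1$, $T$ and $P$, and set $l_{-1} = 0$.
Then $l_k$ is a nonnegative combination of $e_k, e_{k+1}$;
$t_k$ is one of $l_{k-1}, e_k, l_k$;
and $p_k$ is one of $t_k, l_k, t_{k+1}$.
The identity matrix is TP, so by Lemma~\ref{lemma.ops} each matrix in the chain
\begin{align*}
  [e_0, 0, e_1, 0, \ldots]
  &\;\longrightarrow\; [e_0, l_0, e_1, l_1, \ldots] \\
  &\;\longrightarrow\; [t_0, l_0, t_1, l_1, \ldots]
   \;\longrightarrow\; [t_0, p_0, t_1, p_1, \ldots]
\end{align*}
is TP. Deleting the columns $t_k$ leaves $P$.
\end{proof}

{\bf Remark.}
Drawing an arrow into each new column from the columns that form it
gives a strip of the triangular lattice, so the proof can also be read as a
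planar-network argument in the manner of Brenti \cite{Brenti}.
The first two passes give the network for $LU+D$ drawn in
\cite[Figure~2]{DDPS}. \hfill$\blacksquare$

\medskip

A second class of quadridiagonal matrices is shown to be totally positive in
\cite[Theorem~C.1]{DDPS}. That result plays no part in Theorem~\ref{thm.main}
and we have not reproved it, but it is used in \cite{DS}
for the Schett polynomials. We therefore end with:

\begin{problem}
Find a comparably short proof of \cite[Theorem~C.1]{DDPS}.
\end{problem}

\end{document}
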